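\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}

\let\p\partial
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\F}{\mathbf{F}_2}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Pj}{\mathbf{P}}
\newcommand{\cls}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{step}{Step}
\newtheorem*{m-lemma}{Main Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Minimal boundaries, involutions and psc-bordism]{Minimal boundaries, involutions and bordism of\\ positive scalar curvature metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(Y,g)$ be a closed manifold of positive scalar curvature (psc). A question going back to Stolz asks whether the psc-bordism class of $g$ has any invariants besides the bordism class of $Y$ and the index of the Dirac operator. We treat unoriented bordism, where there is no index, and answer the question in all dimensions for metrics with an isometry of order two: these are classified by Stiefel--Whitney numbers. It is enough to have the isometry on a minimal boundary that is joined to $Y$ by a psc-manifold. For a metric with no symmetry we prove the expected answer up to nilpotence: the join of a bounding psc-manifold with itself is psc-bordant to zero. We also obtain concordance theorems for simply connected manifolds. The proofs combine a fixed point formula in psc-bordism with Lazard's lemma on symmetric cocycles.
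\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

\subsection{Bordism and concordance of psc-metrics}
We write $R_g$ for the scalar curvature of a metric $g$ and $H_g$ for the mean curvature of the boundary, with the sign that makes a Euclidean ball mean convex. Manifolds are smooth. They are not assumed to be oriented or connected.

\begin{definition}
Closed psc-manifolds $(Y_0,g_0)$ and $(Y_1,g_1)$ are \emph{psc-bordant} if there is a compact psc-manifold $(Z,\bar g)$ with $\p Z=Y_0\sqcup Y_1$ and $\bar g=g_i+dt^2$ near $Y_i$. Two psc-metrics on $Y$ are \emph{concordant} if one can take $Z=Y\times[0,1]$.
\end{definition}

The psc-bordism classes of dimension $n$ form an $\F$-vector space $\Pos_n$. Forgetting the metric gives a homomorphism to the unoriented bordism group,
\begin{equation}\label{eq:forget}
\Pos_n\longrightarrow\N_n .
\end{equation}
There are similar groups for oriented manifolds, for spin manifolds, and for manifolds with a map to a space $X$.

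Two methods can show that metrics are \emph{not} psc-bordant. One is index theory, see \cite{BG,PSZ}. The other is the minimal hypersurface method: Botvinnik and Kazaras \cite{BK} proved that the Schoen--Yau construction carries a psc-bordism over the circle to a psc-bordism of one dimension less. Obstructions of minimal hypersurface type have recently been pushed to all dimensions \cite{BZ,OAI}, but they require an infinite fundamental group.

Much less is known about showing that two given metrics \emph{are} psc-bordant. The oriented group in dimension three vanishes \cite{K}, by the classification of psc $3$-manifolds. In high dimensions no such group has been computed, although by the following known result these groups govern concordance. Say that a closed connected manifold is
\begin{enumerate}
\item[$\bullet$] \emph{of type $O$} if it is non-orientable, has $\pi_1=\Z/2$, and its universal cover is not spin;
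\item[$\bullet$] \emph{of type $SO$} if it is simply connected and not spin;
\item[$\bullet$] \emph{of type $Spin$} if it is simply connected and spin.
\end{enumerate}

\begin{theorem}\label{thm1}
{\rm (See \cite{GL,Ga,St}.)} Let $Y$ be of type $O$, $SO$ or $Spin$, with $\dim Y\geq4$, and let $(Z,\bar g)$ be a psc-bordism between metrics $g_0$ and $g_1$ on $Y$. Assume that $Z$ is bordant to $Y\times[0,1]$ relative to the boundary, by an unoriented, oriented or spin bordism respectively. Then $g_0$ and $g_1$ are concordant.
\end{theorem}

The proof is recalled in Appendix \ref{app:surgery}. The central question of the subject, which goes back to Stolz \cite{St,St2}, is whether the index is the only invariant of concordance on such manifolds. Type $O$ has no index, and there the question is whether \eqref{eq:forget} is injective. We prove that it is injective on a large part of $\Pos_n$.

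\subsection{Minimal boundaries with an involution}
Call an involution \emph{effective} if its fixed set is nowhere dense. Write $\Pj(\xi)$ for the projectivization of a real vector bundle $\xi$. The following formula is classical.

\begin{theorem}\label{thm2}
{\rm (Conner--Floyd \cite{CF}.)} A closed manifold with an involution is bordant to $\bigsqcup_F\Pj(\nu_F\oplus\R)$, where $F$ runs over the components of the fixed set and $\nu_F$ is the normal bundle.
\end{theorem}

If $\xi$ has rank at least three and closed base, then shrinking the fibres gives a psc-metric on $\Pj(\xi)$. We denote its class by $\cls{\xi}\in\Pos_*$, see Section \ref{sec:conn}. Our first result lifts Theorem \ref{thm2} to psc-bordism.

\begin{theorem}\label{thm3}
Let $(Z,\bar g)$ be a compact psc-manifold of dimension $n+1\geq3$ with $\p Z=Y\sqcup\Sigma$. Assume that $\bar g=g+dt^2$ near $Y$ and that $H_{\bar g}\geq0$ on $\Sigma$. If the induced metric on $\Sigma$ has an effective isometric involution $\tau$, then
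\begin{equation}\label{eq:fixed}
[Y,g]=\sum_F\cls{\nu_F\oplus\R}\quad\text{in }\Pos_n ,
\end{equation}
where $F$ runs over the fixed components of $\tau$ of codimension at least two in $\Sigma$.
\end{theorem}

The basic case is $Z=Y\times[0,1]$, with $\tau$ an isometry of $(Y,g)$. In general $\tau$ need not extend to $Z$, and $\Sigma$ may be an unstable minimal hypersurface that admits no psc-metric. In \cite{BK} a minimal boundary is made cylindrical once it is known to be conformally psc. Here we instead glue the boundary to itself.

\subsection{Classification of symmetric psc-metrics}
\begin{definition}
A psc-metric is \emph{symmetric} if it has an effective isometric involution. A class in $\Pos_n$ is \emph{standard} if it is a sum of classes $\cls{\xi}$.
\end{definition}

On a closed connected manifold, a metric is symmetric unless its isometry group is finite of odd order. The main result of this paper is the following.

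\begin{theorem}\label{thm4}
Let $n\geq2$.
\begin{enumerate}
\item[(i)] Two closed $n$-manifolds with symmetric psc-metrics are psc-bordant if and only if they have the same Stiefel--Whitney numbers.
\item[(ii)] Every class in $\N_n$ is the image of exactly one standard class, and a class in $\Pos_n$ is standard if and only if it contains a symmetric metric.
\item[(iii)] The class $[Y,g]$ in Theorem \ref{thm3} is standard. So is the class obtained by shrinking the fibres of any bundle with closed connected psc fibre, isometric structure group, and closed base of positive dimension.
\end{enumerate}
\end{theorem}

Thus \eqref{eq:forget} has a canonical section, and its image contains the metrics produced by the usual constructions. These include metrics with a Killing field, bundle metrics as in (iii), and anything obtained from these by Gromov--Lawson surgery. It also contains the K\"ahler--Einstein metrics on Fano manifolds defined over the reals, which usually have no Killing field. A psc-bordism class with a new invariant must consist entirely of metrics that are not symmetric.

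\begin{cor}\label{cor1}
On a manifold of type $O$ and dimension at least four, all psc-metrics with standard class are concordant. In particular, all psc-metrics with an isometry of even order are concordant, whether or not the isometries are related.
\end{cor}

\begin{cor}\label{cor2}
Let $X$ be a CW-complex. For $i=0,1$, let $(Y_i,g_i)$ be a closed psc $n$-manifold with an effective isometric involution $\tau_i$, and let $\gamma_i:Y_i\to X$ satisfy $\gamma_i\tau_i=\gamma_i$. If $[Y_0,\gamma_0]=[Y_1,\gamma_1]$ in $\N_n(X)$, then $(Y_0,g_0,\gamma_0)$ and $(Y_1,g_1,\gamma_1)$ are psc-bordant over $X$.
\end{cor}

The next result makes no assumption on the metric. Suppose $Y=\p W$ and $Y'=\p W'$ carry psc-metrics $g$ and $g'$. Then $\p(W\times W')$ carries a psc-metric $g*g'$, the \emph{join}, see Section \ref{sec:join}. For discs $W$ and $W'$ this is a metric on the join of two spheres.

\begin{theorem}\label{thm5}
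Let $W$ be a compact manifold and let $g$ be any psc-metric on $\p W$. Then $(\p(W\times W),g*g)$ is psc-bordant to zero.
\end{theorem}

\begin{rem}
Let $R_m$ be Stolz's unoriented bordism group of pairs $(W,g)$ with $\dim W=m$, see \cite{St}. For $m>0$, his exact sequence and Theorem \ref{thm4}(ii) identify $R_m$ with the kernel of $\Pos_{m-1}\to\N_{m-1}$. The product of two pairs is $(W\times W',g*g')$. So the expected answer to Stolz's question is that $R_m=0$ for $m>0$, and Theorem \ref{thm5} says that every pair of positive dimension has square zero. In particular, every field-valued invariant of $R_*$ that is multiplicative on products vanishes in positive degrees. The spin case is different, since the index is nonzero on all powers of the Bott manifold.
\end{rem}

For simply connected manifolds we can compare metrics that share an involution.

\begin{theorem}\label{thm6}
Let $Y$ be closed and simply connected, with $\dim Y\geq4$, and let $\tau$ be an orientation reversing involution. If $Y$ is spin, assume that $\tau$ has a fixed component whose codimension is $1$ or is congruent to $3$ modulo $4$. Then any two $\tau$-invariant psc-metrics on $Y$ are concordant.
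\end{theorem}

For example, a psc-metric on $S^n$, $n\geq4$, is concordant to the round metric if it is invariant under a linear involution whose fixed sphere has codimension $1,3,7,11,\dots$.

We stress what is \emph{not} proved. We do not decide whether \eqref{eq:forget} is injective: for general metrics we only obtain Theorem \ref{thm5}. In the oriented and spin categories we only obtain Theorem \ref{thm6}. We prove nothing about isotopy.

The bordism behind Theorem \ref{thm3} is the one of Conner and Floyd. The metric on it uses the Gromov--Lawson neck \cite{GL} and the boundary deformation of B\"ar and Hanke \cite{BH}. The case of a reflection is close to the doubling construction of \cite{GL2}, see also \cite{Fr}. Equivariant bordism was applied to the \emph{existence} of invariant psc-metrics by Hanke \cite{H} and Wiemeler \cite{W}. That $\N_n$ is generated by projective bundles is known, see \cite{Sto,Fu}, and this also gives existence. The main difficulty here is uniqueness: every bordism relation among projective bundles must be realized by a psc-bordism. We do this in the Main Lemma of Section \ref{sec3}, by applying Theorem \ref{thm3} to the projective bundles themselves. The relations that result are those of Lazard's cocycle lemma, which entered bordism theory through the work of Quillen \cite{Q}.

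\section{Preliminaries and Theorem 3}\label{sec2}

\subsection{Connection metrics}\label{sec:conn}
Let a compact Lie group $K$ act isometrically on a Riemannian manifold $\Phi$, and let $E\to B$ be a bundle with fibre $\Phi$ and structure group $K$. A metric on $B$ and a $K$-connection determine a \emph{connection metric} on $E$, with totally geodesic fibres. If the fibres are scaled by $\epsilon$, then O'Neill's formula \cite[Chapter 9]{Be} gives
\begin{equation}\label{eq:oneill}
R_E=R_B+\epsilon^{-2}R_\Phi-\epsilon^2|A|^2 ,
\end{equation}
where $A$ is the integrability tensor for $\epsilon=1$.

Suppose that $\Phi$ is closed and psc and that $B$ is closed. Then $R_E>0$ for small $\epsilon$, uniformly over compact families of choices. Isotopic psc-metrics are concordant \cite{GL}, so the class of $E$ in $\Pos_*$ is independent of the choices. Applying \eqref{eq:oneill} over a bordism shows that it depends only on the class of the bundle in $\N_*(BK)$.

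For $\Phi=\R\Pj^{k-1}$ with the round metric, $k\geq3$, we obtain homomorphisms
\[
\N_{n-k+1}(BO(k))\longrightarrow\Pos_n,\qquad [B,\xi]\longmapsto\cls{\xi}.
\]
Tensoring with a line bundle $L$ changes neither $\Pj(\xi)$ nor its connection metrics, so
\begin{equation}\label{eq:tensor}
\cls{\xi\otimes L}=\cls{\xi}.
\end{equation}

Trivial bundles make $\Pos_*$ a module over $\N_*$. Explicitly, $[M]\cdot[Y,g]=[M\times Y,h+\epsilon^2g]$, where $h$ is any metric on $M$ and $\epsilon$ is small. The maps $[B,\xi]\mapsto\cls{\xi}$ are $\N_*$-linear. Write $\bar y$ for the image of $y\in\Pos_*$ in $\N_*$.

\begin{lemma}\label{lem:swap}
For $y,z\in\Pos_*$ we have $\bar y\cdot z=\bar z\cdot y$.
\end{lemma}
\begin{proof}
If $g$ and $h$ are both psc, then so are all the metrics $a^2g+b^2h$ with $a,b>0$. These form a connected family containing representatives of both classes.
\end{proof}

\subsection{Unoriented bordism}
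Homology has coefficients in $\F$, and $\N_+$ is the ideal of classes of positive dimension. We use the following facts, see \cite{T,CF}.
\begin{enumerate}
\item[(N1)] Bordism classes are determined by Stiefel--Whitney numbers. Let $s_n$ be the number given by the $n$-th power sum of the Stiefel--Whitney roots. It vanishes on products of manifolds of positive dimension. Any classes $a_n\in\N_n$ with $s_n(a_n)=1$, one for each $n$ not of the form $2^j-1$, freely generate $\N_*$ as a polynomial algebra.
\item[(N2)] For a CW-complex $X$, the module $\N_*(X)$ is free over $\N_*$, and $\N_*(X)/\N_+\N_*(X)\cong H_*(X)$. Also $\N_*(X\times X')\cong\N_*(X)\otimes_{\N_*}\N_*(X')$.
\end{enumerate}
By (N2), a map that is onto in homology is onto in bordism. In particular, every class in $\N_*(BO(k))$ is represented by a sum of line bundles.

Let $\xi=L_1\oplus\dots\oplus L_k$ and $x_i=w_1(L_i)$. Let $\lambda$ be the tautological line bundle on $\Pj(\xi)$ and $w=w_1(\lambda)$. For a polynomial $q$, integration along the fibre is given by
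\begin{equation}\label{eq:push}
\pi_!\,q(w)=\sum_{i=1}^k\frac{q(x_i)}{\prod_{j\neq i}(x_i+x_j)} .
\end{equation}
The right side is a polynomial in the $x_i$. The formula follows from $\prod_i(w+x_i)=0$ by Lagrange interpolation.

\subsection{Proof of Theorem \ref{thm3}}\label{sec:thm3}
We need two lemmas. The first is the deformation theorem of B\"ar and Hanke, in the case where the prescribed second fundamental form is zero.

\begin{lemma}\label{lem:BH}
{\rm \cite[Section 3]{BH}} Let $(Z,\bar g)$ be a psc-manifold and let $\Sigma$ be a compact union of boundary components with $H_{\bar g}\geq0$ and induced metric $h$. Then $\bar g$ can be changed in any given neighborhood of $\Sigma$ to a psc-metric that equals $dt^2+(1-Ct^2)h$ near $\Sigma$, for some constant $C$.
\end{lemma}

The second is proved in Appendix \ref{app:neck}.

\begin{lemma}\label{lem:resolve}
Let $\sigma$ be an isometric involution of a psc-manifold $(N,G)$ without boundary. Let $F$ be a compact fixed component of codimension $k\geq2$ with normal bundle $\xi$, and let $U$ be a small invariant tubular neighborhood of $F$. The metric on $U/\sigma$ can be changed inside a compact set so that the following holds.
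\begin{enumerate}
\item[(a)] If $k=2$, it becomes a smooth psc-metric on the disc bundle $U/\sigma$.
\item[(b)] If $k\geq3$, it becomes a psc-metric on the complement of a smaller open tube. It is a product near the new boundary $\Pj(\xi)$, where it induces a connection metric with fibres as small as we please.
\end{enumerate}
\end{lemma}

Now let $(Z,\bar g)$ and $\tau$ be as in Theorem \ref{thm3}. By Lemma \ref{lem:BH} we may assume that $\bar g=dt^2+(1-Ct^2)h$ on a collar $\Sigma\times[0,\delta)$. The same formula defines a psc-metric on $N=\Sigma\times(-\delta,\delta)$, and
\[
\sigma(x,t)=(\tau x,-t)
\]
is an isometric involution of $N$. The quotient $N/\sigma$ is the collar with each $(x,0)$ identified with $(\tau x,0)$.

Make this identification in $Z$. The result is a psc-manifold with boundary $Y$, except at the images of the fixed components $F\times\{0\}$ of $\sigma$. Such a component has normal bundle $\nu_F\oplus\R$. Its rank is at least two because $\tau$ is effective.

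Apply Lemma \ref{lem:resolve} to each component. Those of codimension one in $\Sigma$ are smoothed out. Each of the others leaves a boundary component representing $\cls{\nu_F\oplus\R}$. We obtain a psc-bordism that proves \eqref{eq:fixed}. \qed

\section{Relations among projective bundles}\label{sec3}

\subsection{Main algebraic result}
Let $S_*\subset\Pos_*$ be the set of standard classes. It is an $\N_*$-submodule, and it vanishes in degrees below two.

\begin{m-lemma}
Forgetting the metric is an isomorphism $S_*\to\N_+$.
\end{m-lemma}

\subsection{Proof of the Main Lemma: outline}
Let $Q_n=S_n/(\N_+S_*)_n$ be the space of indecomposable elements of degree $n\geq2$. By (N1), the number $s_n$ defines a linear functional on $Q_n$. The proof rests on three claims.

\begin{claim}\label{claim1}
The group $S_*$ is generated by the classes $\cls{\xi}$ with $\xi$ of rank three.
\end{claim}

\begin{claim}\label{claim2}
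We have $\dim Q_n\leq1$, and $Q_n=0$ if $n+1$ is a power of two.
\end{claim}

\begin{claim}\label{claim3}
If $n+1$ is not a power of two, there is a class $z_n\in S_n$ with $s_n(\bar z_n)=1$.
\end{claim}

Assume these for now. By Claims \ref{claim2} and \ref{claim3}, the classes $z_n$ span the spaces $Q_n$. By induction on the degree, they generate $S_*$ as an $\N_*$-module. By (N1), the classes $\bar z_n$ are polynomial generators of $\N_*$. Hence $S_*$ is spanned over $\F$ by the elements
\begin{equation}\label{eq:monomials}
\bar z_{i_1}\cdots\bar z_{i_{r-1}}\cdot z_{i_r},\qquad r\geq1 .
\end{equation}
By Lemma \ref{lem:swap}, such an element does not depend on the order of the indices, so we may assume $i_1\leq\dots\leq i_r$. These elements map bijectively to the monomial basis of $\N_+$. This proves the Main Lemma.

\subsection{Proof of Claim \ref{claim1}}
Let $\xi=\xi'\oplus\xi''$, where both summands have rank at least two, and give $\xi$ a direct sum connection. The involution $(v',v'')\mapsto(v',-v'')$ is an effective isometry of the connection metric on $\Pj(\xi)$. Its fixed set is $\Pj(\xi')\sqcup\Pj(\xi'')$, with normal bundles $\lambda\otimes\xi''$ and $\lambda\otimes\xi'$. Since $\lambda\otimes\lambda$ is trivial, Theorem \ref{thm3} and \eqref{eq:tensor} give
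\begin{equation}\label{eq:relation}
\cls{\xi'\oplus\xi''}=\cls{\lambda\oplus\xi''\to\Pj(\xi')}+\cls{\lambda\oplus\xi'\to\Pj(\xi'')}.
\end{equation}
Both bundles on the right have rank at least three and less than the rank of $\xi$. Up to bordism every bundle is a sum of line bundles, so every bundle of rank at least four splits in this way. The claim follows by induction on the rank.

\subsection{Proof of Claim \ref{claim2}}
Let $\phi:Q_n\to\F$ be a linear functional. By Claim \ref{claim1}, the map $\N_{n-2}(BO(3))\to Q_n$ is onto. It is the restriction of an $\N_*$-linear map, so by (N2) it factors through $H_{n-2}(BO(3))$. Hence $\phi$ is determined by a symmetric polynomial $f\in\F[x_1,x_2,x_3]$, homogeneous of degree $n-2$, such that
\[
\phi\cls{L_1\oplus L_2\oplus L_3\to B}=f(x_1,x_2,x_3)[B].
\]

We derive two identities for $f$. We use the fact that a homogeneous polynomial in the classes $x_i$ vanishes if it evaluates to zero on all products of projective spaces with their tautological line bundles. First, \eqref{eq:tensor} gives
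\begin{equation}\label{eq:transl}
f(x_1+t,x_2+t,x_3+t)=f(x_1,x_2,x_3).
\end{equation}

Next take $\xi=L_1\oplus L_2\oplus L_3\oplus L_4$ over a base of dimension $n-3$. Write $x_{ij}=x_i+x_j$ and $f_{ijk}=f(x_i,x_j,x_k)$. We can compute $\phi\cls{\xi}$ by \eqref{eq:relation} and \eqref{eq:push}, with either $\xi'=L_1\oplus L_2$ or $\xi'=L_1\oplus L_3$. The two answers agree, so
\begin{equation}\label{eq:twoways}
\frac{f_{134}+f_{234}}{x_{12}}+\frac{f_{123}+f_{124}}{x_{34}}
=\frac{f_{124}+f_{234}}{x_{13}}+\frac{f_{123}+f_{134}}{x_{24}} .
\end{equation}
(For $n=2$ the polynomial $f$ is constant and both sides vanish.) We have $x_{12}+x_{13}=x_{24}+x_{34}=x_{23}$ and $x_{12}+x_{24}=x_{13}+x_{34}=x_{14}$. So multiplying \eqref{eq:twoways} by $x_{12}x_{13}x_{24}x_{34}$ gives
\begin{equation}\label{eq:cocycle}
c_{234}+c_{134}+c_{124}+c_{123}=0,\qquad\text{where } c_{ijk}=x_{ij}x_{jk}x_{ik}\,f_{ijk}.
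\end{equation}

The polynomial $c$ is symmetric, is invariant under translation by \eqref{eq:transl}, and has degree $d=n+1$. Put $\Gamma(u,v)=c(0,u,u+v)$. This determines $c$, and hence $f$ and $\phi$. Translating by $u+v$ shows that $\Gamma(u,v)=\Gamma(v,u)$. Substituting $(0,u,u+v,u+v+t)$ in \eqref{eq:cocycle} gives
\[
\Gamma(v,t)+\Gamma(u+v,t)+\Gamma(u,v+t)+\Gamma(u,v)=0 .
\]
Thus $\Gamma$ is a homogeneous symmetric $2$-cocycle of degree $d$.

Lazard's lemma \cite{L} states that, over any commutative ring, such a cocycle is a multiple of the integral polynomial
\[
C_d(u,v)=e_d^{-1}\bigl((u+v)^d-u^d-v^d\bigr),
\]
where $e_d=p$ if $d$ is a power of a prime $p$, and $e_d=1$ otherwise. So there is at most one nonzero $\phi$, and $\dim Q_n\leq1$.

If $d$ is a power of two, then $C_d\equiv(uv)^{d/2}$ modulo $2$. On the other hand $\Gamma(u,u)=c(0,u,0)=0$, because $c$ is divisible by $x_{13}$. Hence $\Gamma=0$ and $Q_n=0$. This proves Claim \ref{claim2}.

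\subsection{Proof of Claim \ref{claim3}}
Let $\xi=L_1\oplus L_2\oplus L_3$ over a base $B$ of dimension $n-2$. The tangent bundle of $\Pj(\xi)$ is stably isomorphic to $TB\oplus(\lambda\otimes\xi)$. The first summand contributes nothing to $s_n$, since $\dim B<n$. By \eqref{eq:push},
\[
s_n(\Pj(\xi))=\Bigl(\pi_!\sum_{i=1}^3(w+x_i)^n\Bigr)[B]
=\frac{x_{12}^{\,n+1}+x_{23}^{\,n+1}+x_{13}^{\,n+1}}{x_{12}\,x_{23}\,x_{13}}\,[B].
\]
With $u=x_{12}$ and $v=x_{23}$, the numerator is $u^{n+1}+v^{n+1}+(u+v)^{n+1}$. This is nonzero modulo $2$ unless $n+1$ is a power of two. So $s_n(\Pj(\xi))=1$ for a suitable product $B$ of three projective spaces. This proves Claim \ref{claim3} and completes the proof of the Main Lemma.

\section{Proofs of Theorems 4, 5 and 6}\label{sec4}

\subsection{Proof of Theorem \ref{thm4}}
By Theorem \ref{thm3}, every symmetric metric has a standard class, and so does the metric $g$ in that theorem. Conversely, a standard class is represented by projectivizations of sums of line bundles. Changing the sign of one summand is an effective isometric involution of these. Together with the Main Lemma and (N1), this proves (i), (ii) and the first statement of (iii).

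For the second statement of (iii), let $E\to B$ have fibre $\Phi$ and structure group $K=\mathrm{Isom}(\Phi)$. Let $T\subset K$ be a maximal torus, and let $K_2$ be the preimage in the normalizer $N(T)$ of a Sylow $2$-subgroup of $N(T)/T$. The Euler characteristic of $K/K_2$ is odd, so $H_*(BK_2)\to H_*(BK)$ is onto by the transfer \cite{BeG}. By (N2) we may assume that the structure group of $E$ is $K_2$. There are two cases.

Suppose $K_2\neq1$. Then its centre contains an element of order two. Indeed, if $T=1$, then $K_2$ is a nontrivial $2$-group. If $T\neq1$, then the $2$-group $K_2/T$ fixes a nonzero element in the $2$-torsion subgroup of $T$. The central element acts on $E$ fibrewise and preserves the connection metrics. It is effective because $\Phi$ is connected. So the class of $E$ is standard.

Suppose $K_2=1$. Then the class of $E$ is $[B]\cdot[\Phi,g_\Phi]$. Since $\dim B>0$, the Main Lemma gives $[B]=\bar z$ for some $z\in S_*$. By Lemma \ref{lem:swap}, the class equals $[\Phi]\cdot z$, which is standard. \qed

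\begin{proof}[Proof of Corollary \ref{cor1}]
By Theorem \ref{thm4}(ii), two metrics on $Y$ with standard class are joined by a psc-bordism $Z$. The closed manifold $Z\cup(Y\times[0,1])$ is bordant to a psc-manifold $M$, again by (ii). Then $Z\sqcup M$ is bordant to the cylinder relative to the boundary, and Theorem \ref{thm1} applies. For the last statement, a suitable power of an isometry of even order is an effective involution, since $Y$ is connected.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
An invariant map $\gamma$ descends to the quotient constructed in Section \ref{sec:thm3}. On each new boundary component it is homotopic to a map that factors through $F$. So \eqref{eq:fixed} holds in $\Pos_n(X)$, with terms coming from the groups $\N_*(X\times BO(k))$. By (N2), both classes $[Y_i,g_i,\gamma_i]$ therefore lie in the image of the product map
\[
\N_*(X)\otimes_{\N_*}S_*\longrightarrow\Pos_*(X).
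\]
By the Main Lemma, the composite of this map with $\Pos_*(X)\to\N_*(X)$ is the multiplication $\N_*(X)\otimes_{\N_*}\N_+\to\N_*(X)$. The latter is injective because $\N_*(X)$ is free.
\end{proof}

\subsection{Joins and the proof of Theorem \ref{thm5}}\label{sec:join}
Let $g$ and $g'$ be psc-metrics on $Y=\p W$ and $Y'=\p W'$. Extend them to arbitrary metrics $\bar g$ on $W$ and $\bar g'$ on $W'$ that are products near the boundary. Write
\[
\p(W\times W')=(Y\times W')\cup(Y\times Y'\times[-L,L])\cup(W\times Y').
\]
Choose $\epsilon>0$ so small that $\epsilon^2g+\bar g'$ and $\bar g+\epsilon^2g'$ are psc. Choose a smooth function $a:[-1,1]\to[\epsilon,1]$ equal to $\epsilon$ near $-1$ and to $1$ on $[0,1]$. The \emph{join} $g*g'$ is given on the three pieces by
\[
\epsilon^2g+\bar g',\qquad a(t/L)^2g+a(-t/L)^2g'+dt^2,\qquad\bar g+\epsilon^2g'.
\]
The slices of the middle piece are psc, so $g*g'$ is psc for large $L$. The choices do not affect it up to isotopy.

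Now let $(W',\bar g')=(W,\bar g)$. We may assume that $Y\neq\emptyset$, so that $\dim W\geq3$. Exchanging the two factors is an isometric involution of $g*g$. It interchanges the outer pieces and acts on the middle piece by $(y,y',t)\mapsto(y',y,-t)$. Its fixed set is the diagonal copy of $Y$ at $t=0$, with normal bundle $TY\oplus\R\cong TW|_Y$. By Theorem \ref{thm3},
\[
[\p(W\times W),g*g]=\cls{TW|_Y\oplus\R\to Y}.
\]
The bundle on the right extends over $W$, so this class is zero. \qed

\subsection{Proof of Theorem \ref{thm6}}
Let $g_0$ and $g_1$ be invariant psc-metrics. Put $g_s=(1-s)g_0+sg_1$; these metrics are invariant but need not be psc. Consider the involution
\[
\sigma(y,t,s)=(\tau y,-t,s)\quad\text{of}\quad Y\times[-1,1]\times[0,1].
\]
Use the metrics $g_s+dt^2$ to choose invariant tubular neighborhoods of its fixed components, and remove those of codimension at least three. Let $V$ be the quotient of what remains. It is a manifold with corners, and
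\[
\p V=Z_0\cup(P\times[0,1])\cup Z_1\cup(Y\times[0,1]).
\]
Here $P=\bigsqcup_F\Pj(\nu_F\oplus\R)$ is as in \eqref{eq:fixed}, and $Z_i$ is the psc-bordism from $(Y,g_i)$ to $P$ built in Section \ref{sec:thm3}. The two connection metrics on $P$ have small fibres, so they are isotopic. Hence
\[
Z=Z_0\cup(P\times[0,1])\cup Z_1
\]
is a psc-bordism between $g_0$ and $g_1$. The manifold $V$ is a bordism from $Z$ to $Y\times[0,1]$ relative to the boundary.

The involution $\sigma$ preserves orientation, so $V$ is orientable. By Theorem \ref{thm1}, it remains to check that $V$ is spin when $Y$ is.

Suppose that $\tau$ has a fixed component of codimension $3$ modulo $4$. Near the corresponding fixed points, $\sigma$ acts as $-1$ on a normal space $\R^k$ with $k\equiv0$ modulo $4$. A lift of $\sigma$ to the spin structure acts there as $\pm e_1\cdots e_k$, which has square $1$. Since $Y$ is connected, the lift is an involution everywhere. It follows that there is no fixed component of codimension two, and that the spin structure descends to $V$.

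Suppose instead that $\tau$ has a fixed component of codimension one. As $Y$ is simply connected, this component separates $Y$ into two open halves, which $\tau$ exchanges. In particular it is the whole fixed set. If $A$ is one of the halves, then $A\times[-1,1]\times[0,1]$ embeds in $V$ as an open subset, and the embedding is a homotopy equivalence. So $V$ is spin. \qed

\appendix
\section{}
This appendix contains the two constructions used above. Section \ref{app:neck} proves Lemma \ref{lem:resolve}. For $k\geq3$ that lemma is an equivariant form of the Gromov--Lawson construction, compare \cite{GL,Ga,H}, and we give a short proof that also covers $k=2$. Section \ref{app:surgery} recalls the proof of Theorem \ref{thm1}.

\subsection{The metric near a fixed component}\label{app:neck}
Identify $U$ with a disc bundle in $\xi$ by the normal exponential map, so that $\sigma$ acts as $-1$. Let $r$ be the distance to $F$. For a positive function $f(r)$, let $G_f$ be the connection metric defined by $G|_F$, the normal connection, and the fibre metric $dr^2+f^2ds^2_{k-1}$. It is $\sigma$-invariant. By \eqref{eq:oneill},
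\[
R_{G_f}\geq R_F+\rho(f)-C_0f^2,\qquad
\rho(f)=(k-1)\Bigl((k-2)\frac{1-f'^2}{f^2}-\frac{2f''}{f}\Bigr),
\]
where $C_0$ depends only on the curvature of the connection. Put $\Lambda=\max|R_F|+C_0$. Then $G_f$ is psc wherever $f\leq1$ and $\rho(f)>\Lambda$.

The expression $\rho(f)$ is affine in $f''$. So if a $C^1$, piecewise smooth function $f>0$ satisfies $\rho(f)>\Lambda$ on both sides of a break point, then mollifying it near that point preserves the inequality. It is therefore enough to construct such piecewise smooth functions.

Fix $\kappa\geq1$ with $k(k-1)\kappa>\Lambda+1$, and let $f_0(r)=\kappa^{-1/2}\sin(\kappa^{1/2}r)$. Then $\rho(f_0)=k(k-1)\kappa$.

\begin{step}
We may assume that $G=G_{f_0}$ near $F$.
\end{step}
\begin{proof}
Use coordinates $x^a$ on $F$ and orthonormal fibre coordinates $y^\alpha$. For both metrics, invariance under $\sigma$ makes the $ab$ and $\alpha\beta$ components even in $y$, and these components agree at $y=0$. For both metrics the mixed components are $\langle\nabla^\perp_ae_\beta,e_\alpha\rangle y^\beta+O(r^2)$. Hence the smooth tensor $D=G_{f_0}-G$ satisfies $|D|=O(r^2)$ and $|\nabla D|=O(r)$.

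Let $\beta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For small $\delta$ and $r_1$, put $\chi=\beta(\delta\log(r/r_1))$. Then $|\nabla\chi|\leq C\delta/r$ and $|\nabla^2\chi|\leq C\delta/r^2$. Scalar curvature is affine in the second derivatives of the metric, so for $r\leq r_1$ we have
\[
R_{G+\chi D}=(1-\chi)R_G+\chi R_{G_{f_0}}+O(\delta+r_1).
\]
This is positive when $\delta$ and $r_1$ are small. The metric $G+\chi D$ is invariant, equals $G_{f_0}$ near $F$, and equals $G$ for $r\geq r_1$.
\end{proof}

Now fix a small $r_2>0$ with $G=G_{f_0}$ on $\{r\leq2r_2\}$, and put $b=f_0(r_2)$. Then $f_0'(r_2)=(1-\kappa b^2)^{1/2}>0$. We change $f_0$ only to the left of $r_2$, apart from the smoothing, and we allow the length of that interval to change.

\begin{step}
Lemma \ref{lem:resolve} holds for $k=2$.
\end{step}
\begin{proof}
Let $\mu^2=\kappa+3/b^2$, so that $\mu^2b^2+f_0'(r_2)^2=4$. Then there is an $r_*<r_2$ such that
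\[
f(r)=\frac2\mu\sin\bigl(\mu(r-r_*)\bigr)
\]
increases on $[r_*,r_2]$ and agrees with $f_0$ to first order at $r_2$. On this interval $\rho(f)=2\mu^2>\Lambda$. The new fibre has a cone angle $4\pi$ at $r_*$. Its quotient by $\pm1$ is therefore a smooth spherical cap, on which $O(2)/\{\pm1\}$ acts isometrically. So $G_f$ descends to a smooth psc connection metric on the disc bundle $U/\sigma$.
\end{proof}

\begin{step}
Lemma \ref{lem:resolve} holds for $k\geq3$.
\end{step}
\begin{proof}
Let $\zeta$ be a smooth function equal to $1$ on $[0,b/3]$ and to $0$ on $[2b/3,\infty)$. For $m>0$ put
\[
\psi(s)=\kappa s^2+m\,\zeta(s)\,s^{2-k}.
\]
Solve $f''=-\psi'(f)/2$ to the left of $r_2$, with the initial values of $f_0$. Then $f=f_0$ near $r_2$, and $f'^2=1-\psi(f)$. Consequently
\[
\rho(f)=(k-1)s^{1-k}\bigl(s^{k-2}\psi\bigr)'\Big|_{s=f}=k(k-1)\kappa+(k-1)\,m\,\zeta'(f)\,f^{1-k},
\]
which exceeds $\Lambda$ when $m$ is small.

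Let $\epsilon$ be the largest solution of $\psi(\epsilon)=1$ in $(0,b)$. It tends to zero with $m$, and $\psi'(\epsilon)<0$ for small $m$. So $f$ reaches the value $\epsilon$ after a finite distance, and $f'=0$ there. Continue $f$ by the constant $\epsilon$ over a further interval. On this interval $\rho(f)=(k-1)(k-2)\epsilon^{-2}>\Lambda$. After smoothing and dividing by $\sigma$, we obtain a psc-metric that is a product near $\Pj(\xi)$, with round fibres of radius $\epsilon$.
\end{proof}

\subsection{From bordism to concordance}\label{app:surgery}
Let $\mathcal B$ be $BO$, $BSO$ or $BSpin$, according to the type of $Y$. The types are defined so that the stable tangent bundle gives a $2$-connected map $Y\to\mathcal B$. Let $V$ be the given relative bordism from $Y\times[0,1]$ to $Z$. It has dimension at least six.

By interior surgeries on $0$-spheres and circles, we can make $V$ connected with $\pi_1(V)\cong\pi_1(\mathcal B)$. The module $\pi_2(V,Y)$ is then finitely generated. Since $\pi_2(Y)\to\pi_2(\mathcal B)$ is onto, its generators can be represented by embedded $2$-spheres that are null-homotopic in $\mathcal B$. These have trivial normal bundles, and surgery on them makes the pair $(V,Y\times[0,1])$ $2$-connected.

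By Wall's theorem \cite{Wa}, $V$ is now built from $Y\times[0,1]$ by attaching handles of index at least three. Dually, $Y\times[0,1]$ is obtained from $Z$ by interior surgeries of codimension at least three. The surgery theorem \cite{GL} turns $\bar g$ into a psc-metric on $Y\times[0,1]$ without changing it near the boundary. This is the required concordance. \qed

\begin{thebibliography}{99}

\bibitem{BH} C. B\"ar and B. Hanke, \emph{Boundary conditions for scalar curvature}, in Perspectives in Scalar Curvature, Vol.~2, World Scientific, 2023; arXiv:2012.09127.

\bibitem{BeG} J. Becker and D. Gottlieb, \emph{The transfer map and fiber bundles}, Topology 14 (1975), 1--12.

\bibitem{Be} A. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{BZ} Y. Bi and J. Zhu, \emph{Positive scalar curvature obstructions via singular dimension descent}, arXiv:2606.20528.

\bibitem{BG} B. Botvinnik and P. Gilkey, \emph{The eta invariant and metrics of positive scalar curvature}, Math. Ann. 302 (1995), 507--517.

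\bibitem{BK} B. Botvinnik and D. Kazaras, \emph{Minimal hypersurfaces and bordism of positive scalar curvature metrics}, arXiv:1609.09142.

\bibitem{CF} P. Conner and E. Floyd, \emph{Differentiable Periodic Maps}, Springer, 1964.

\bibitem{Fr} G. Frenck, \emph{The doubling conjecture for positive scalar curvature}, arXiv:2604.12901.

\bibitem{Fu} S. F\"uhring, \emph{A smooth variant of Baas--Sullivan theory and positive scalar curvature}, Math. Z. 274 (2013), 1029--1046.

\bibitem{Ga} P. Gajer, \emph{Riemannian metrics of positive scalar curvature on compact manifolds with boundary}, Ann. Global Anal. Geom. 5 (1987), 179--191.

\bibitem{GL} M. Gromov and H. B. Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980), 423--434.

\bibitem{GL2} M. Gromov and H. B. Lawson, \emph{Spin and scalar curvature in the presence of a fundamental group. I}, Ann. of Math. 111 (1980), 209--230.

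\bibitem{H} B. Hanke, \emph{Positive scalar curvature with symmetry}, J. Reine Angew. Math. 614 (2008), 73--115.

\bibitem{K} D. Kazaras, \emph{Desingularizing positive scalar curvature $4$-manifolds}, Math. Ann. (2024).

\bibitem{L} M. Lazard, \emph{Sur les groupes de Lie formels \`a un param\`etre}, Bull. Soc. Math. France 83 (1955), 251--274.

\bibitem{OAI} OpenAI, \emph{Positive scalar curvature forces rational inessentiality}, preprint, 2026, github.com/openai/math.

\bibitem{PSZ} P. Piazza, T. Schick and V. F. Zenobi, \emph{On positive scalar curvature bordism}, arXiv:1912.09168.

\bibitem{Q} D. Quillen, \emph{On the formal group laws of unoriented and complex cobordism theory}, Bull. Amer. Math. Soc. 75 (1969), 1293--1298.

\bibitem{St} S. Stolz, \emph{Concordance classes of positive scalar curvature metrics}, preprint, 1998.

\bibitem{St2} S. Stolz, \emph{Positive scalar curvature -- constructions and obstructions}, arXiv:2202.05904.

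\bibitem{Sto} R. Stong, \emph{On fibering of cobordism classes}, Trans. Amer. Math. Soc. 178 (1973), 431--447.

\bibitem{T} R. Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. 28 (1954), 17--86.

\bibitem{Wa} C. T. C. Wall, \emph{Geometrical connectivity I}, J. London Math. Soc. (2) 3 (1971), 597--604.

\bibitem{W} M. Wiemeler, \emph{$S^1$-equivariant bordism, invariant metrics of positive scalar curvature, and rigidity of elliptic genera}, arXiv:1506.04073.

\end{thebibliography}

\end{document}
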